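\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathring{H}^{1/2}(\R^2)}
\newcommand{\HHH}{\mathring{H}^{-1/2}(\R^2)}

\begin{document}

\title[Uniform asymptotics of charge screening in graphene]{Uniform asymptotics of out-of-plane charge screening in the Thomas-Fermi theory of graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
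Moroz and Muratov proved that the Thomas-Fermi density induced in graphene by a point charge $Z$ at height $d$ decays like $|x|^{-2}\log^{-2}|x|$. We show that one universal profile describes this density for all $Z$, $d$ and $x$ at once, with relative error at most $C\min\{Z,Z^{-1/2}\}(1+|x|/d)^{-3/2}$. This justifies the hypercritical core and the crossover law predicted by Fogler, Novikov and Shklovskii. For an arbitrary localized distribution of charges of either sign, the density either is $O(|x|^{-4})$ or agrees with the same profile, up to sign, dilation and translation, with relative error $O(|x|^{-2}\log^{1/2}|x|)$. This rate is attained by every point charge, and the far field of a point charge determines both $Z$ and $d$. We also characterize the external potentials for which the leading order law holds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

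The charge carriers in undoped graphene are massless, so their kinetic and Coulomb energies scale in the same way and the sheet has no screening length of its own. Any length seen in the cloud around an external charge must come from the charge itself. Because the response is nonlinear, this length may differ from the distance between the charge and the sheet by many orders of magnitude.

The Thomas-Fermi description of the cloud goes back to DiVincenzo and Mele \cite{DM}. Katsnelson \cite{K} found by a formal argument that the density decays like $|x|^{-2}\log^{-2}|x|$. Fogler, Novikov and Shklovskii \cite{FNS} then argued that for a large charge $Z$ at height $d$ this law sets in only outside a \emph{hypercritical core} of radius proportional to $Zd$, inside which the sheet screens like a metal. Sending $d\to0$ at fixed $Zd$, they obtained an equation for the crossover profile, derived its asymptotics formally, and computed it numerically.

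The rigorous theory is due to Moroz and Muratov \cite{MM}; see \cite{LMM} for a related model. They proved Katsnelson's law and complete screening for a point charge and for clusters of charges of one sign. Greco \cite{G} treated general Riesz interactions and obtained upper bounds for sign-changing densities. These results concern the leading order at infinity for a fixed potential. They give no estimate uniform in the charge, and so do not reach the regime of \cite{FNS}.

In this paper we construct the crossover profile and prove that it approximates the density of a point charge in the whole plane, uniformly in $Z$ and $d$ and with the optimal dependence on $Z$. The same profile governs the far field of general localized charges up to a relative error of order $|x|^{-2}\log^{1/2}|x|$, and this order cannot be improved. The main difficulty is that the comparison principle does not detect the cancellations responsible for power law errors. We recover them from a sum rule inside the core and from the multipole moments outside it.

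Several of our tools have precedents. Logarithmic variables for this problem were introduced in \cite{K}. For the Laplacian, the logarithmic asymptotics at Serrin's exponent are due to V\'eron \cite{V}. For isolated singularities of the Serrin-critical equation with a source in place of absorption, Chan and DelaTorre \cite{CD} reduced the fractional problem to an asymptotic first order ODE. Ma and Zang \cite{MZ} refined the expansion in the local case, and L\"u and Xu \cite{LX} did so for all orders. The latter authors also compare two singular solutions sharply after a dilation. Theirs is the closest counterpart of our Theorem \ref{thm:far}, and Lemma \ref{lem:ext}$(ii)$ follows the same ODE reduction. Removing the next term by a further symmetry is an idea of Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS}. Lemma \ref{lem:bern} reflects the interpretation of such equations through occupation times of superprocesses \cite{I}.

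The results are stated in section \ref{sec:results}. Section \ref{sec:inf} studies solutions near infinity, and section \ref{sec:profile} constructs the universal profile. Section \ref{sec:point} contains the uniform estimates and the optimality argument, and ends with the proofs of the main results.

\subsection*{Notations}
We write $f\simeq g$ if $f/g\to1$, and $t_+=\max\{t,0\}$. Throughout,
\[
r=|x|,\qquad R=\sqrt{r^2+d^2},\qquad f_d(x)=\frac1{2\pi R^3}\quad(d\ge0).
\]
Radial functions are also regarded as functions of $r$. The disc of radius $\varrho$ centered at $x$ is $B_\varrho(x)$, and $B_\varrho=B_\varrho(0)$. The letter $C$ denotes positive constants that may change from line to line.

\section{Model and main results}\label{sec:results}

The Thomas-Fermi energy of a graphene sheet in an external potential $V$ is
\[
\mathcal E_0(\rho)=\frac23\int_{\R^2}|\rho|^{3/2}\ud^2x-\langle\rho,V\rangle+\frac12\|\rho\|^2_{\HHH},\qquad \rho\in\HHH\cap L^{3/2}(\R^2).
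\]
Put $\Lambda=(-\Delta)^{1/2}$ and $I\rho=\frac1{2\pi}|\cdot|^{-1}*\rho$. A point charge and a cluster of point charges generate the potentials
\[
V_{Z,d}(x)=\frac Z{2\pi R},\qquad V_N(x)=\sum_{i=1}^NV_{Z_i,d_i}(x-x_i)\qquad(d,d_i>0),
\]
and $\Lambda V_{Z,d}=Zd\,f_d$.

We use the following results of \cite{MM}. For $V\in\HH+L^3(\R^2)$ the energy has a unique minimizer $\rho_V$. One has $I\rho_V\in\HH$, and $u_V=\sgn(\rho_V)|\rho_V|^{1/2}$ solves
\begin{equation}\label{int}
u+I(|u|u)=V.
\end{equation}
If $V\in\HH$, then $u_V$ also solves
\begin{equation}\label{pde}
\Lambda u+|u|u=\Lambda V,
\end{equation}
and $u_V\ge0$ when $\Lambda V\ge0$. For $V=V_{Z,d}$ with $Z,d>0$ we write $\rho_{Z,d}=u_{Z,d}^2$. The function $u_{Z,d}(x)=d^{-1}u_{Z,1}(x/d)$ is radial, and
\begin{equation}\label{MM}
0<u_{Z,d}\le V_{Z,d},\qquad \rho_{Z,d}(x)\simeq\frac1{r^2\log^2r}\quad(r\to\infty),\qquad\int_{\R^2}\rho_{Z,d}\ud^2x=Z.
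\end{equation}
Our aim is to sharpen \eqref{MM}, which is the main theorem of \cite{MM}.

We begin with the universal profile. Let
\[
A=\frac1{\sqrt{2\pi}},\qquad B=\frac{\Gamma(1/4)^2}{16\,\Gamma(3/4)^2}=0.547\ldots,\qquad\kappa=4\log2,\qquad H(y)=\frac1y-\kappa\log y.
\]
A smooth function $Q\ge0$ on $(0,\infty)$ is a \emph{Bernstein function} if $(-1)^{k-1}Q^{(k)}\ge0$ for all $k\ge1$.

\begin{theorem}\label{thm:profile}
There is a unique positive $\Phi\in C^2(\R^2\setminus\{0\})$ such that
\begin{equation}\label{Phi}
\Lambda\Phi+\Phi^2=\frac1{2\pi r^3}\quad(x\ne0),\qquad\Phi\simeq Ar^{-3/2}\quad(r\to0),\qquad\Phi\to0\quad(r\to\infty).
\end{equation}
It has the form $\Phi(x)=Q(1/r)/r$, where $Q$ is a Bernstein function satisfying
\begin{gather}
\max\Big\{0,\,B-\frac{B^2}{A\sqrt s}\Big\}\le Q(s)-A\sqrt s\le B\qquad\text{for all }s>0,\label{Qlarge}\\
H(Q(s))=\log\frac1s+c_*+O\Big(\frac1{|\log s|}\Big)\qquad\text{as }s\to0,\label{Qsmall}
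\end{gather}
with a constant $c_*$. Moreover, as $s\to0$, $sQ'(s)$ has an asymptotic expansion to all orders in powers of $Q(s)$, beginning with $Q^2-\kappa Q^3+\frac74\kappa^2Q^4$.
\end{theorem}

Relations \eqref{Qlarge} and \eqref{Qsmall} confirm the formal results (12) and (16) of \cite{FNS}. We have no closed form for $c_*$; the numerical fit in \cite{FNS} corresponds to $c_*\approx0.6+\log2\pi$. For $\ell>0$ set
\[
\Phi_\ell(x)=\ell^{-1}\Phi(x/\ell)=Q(\ell/r)/r.
\]
The following is our main result.

\begin{theorem}\label{thm:main}
There are an increasing homeomorphism $L$ of $(0,\infty)$ and an absolute constant $C$ with the following properties, where $\ell=d\,L(Z)$.
\begin{itemize}
\item[$(i)$] For all $Z>0$, $d>0$ and $x\in\R^2$,
\begin{equation}\label{uniform}
\left|\frac{\rho_{Z,d}(x)}{\Phi_\ell^2(R)}-1\right|\le C\min\{Z,Z^{-1/2}\}\Big(\frac dR\Big)^{3/2}.
\end{equation}
\item[$(ii)$] $L(Z)=Z-\sqrt{8\pi Z}+O(1)$ as $Z\to\infty$, and
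\[
L(Z)=\frac{e^{c_*}}4\Big(\frac Z{2\pi}\Big)^\kappa e^{-2\pi/Z}\big(1+O(Z)\big)\qquad\text{as }Z\to0.
\]
\item[$(iii)$] $\rho_{Z,d}(x)\le\Phi_\ell^2(x)$ for all $x\ne0$, and there is $q=q(Z,d)<0$ such that
\[
\frac{\rho_{Z,d}(x)}{\Phi_\ell^2(x)}-1\simeq2q\,\frac{\log^{1/2}r}{r^2}\qquad\text{as }r\to\infty.
\]
The map $(Z,d)\mapsto(\ell,q)$ is injective.
\end{itemize}
\end{theorem}

The factor $\min\{Z,Z^{-1/2}\}$ is optimal at both ends; see Remark \ref{rem:sharp}. For large $Z$, \eqref{uniform} and \eqref{Qlarge} show that $\rho_{Z,d}$ is asymptotic to the image charge density $Zd\,f_d$ throughout the region $r\ll Zd$, and that the law \eqref{MM} takes over, with $\log(r/\ell)$ in place of $\log r$, for $r\gg Zd$.

Next we allow arbitrary localized charges.

\begin{theorem}\label{thm:far}
Let $\mu$ be a finite signed measure with compact support in $\R^3$, and assume that
\[
V(x)=\frac1{2\pi}\int_{\R^3}\frac{\ud\mu(X)}{|(x,0)-X|}
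\]
is continuous on $\R^2$. Then $\int\rho_V=\mu(\R^3)$. Either $\rho_V=O(r^{-4})$, or there are unique $\sigma\in\{-1,1\}$, $\ell>0$, $\xi\in\R^2$ and $q\in\R$ such that
\begin{equation}\label{far}
\rho_V(x)=\sigma\,\Phi_\ell^2(x-\xi)\left(1+2q\,\frac{\log^{1/2}r}{r^2}+O\Big(\frac{\log^{1/4}r}{r^2}\Big)\right)\qquad\text{as }r\to\infty.
\end{equation}
\end{theorem}

The first alternative occurs, for instance, when $V$ is odd. In the second, the corrections to \eqref{MM} of all orders in $1/\log r$ depend on $\mu$ only through $\sigma$ and the \emph{screening length} $\ell$. For strongly charged clusters these are governed by the dipole moment normal to the sheet.

\begin{corollary}\label{cor:cluster}
Let $Z_i\in\R$, $d_i>0$ and $D=\sum_iZ_id_i\ne0$. For all large $\nu$ the potential $V=\nu V_N$ satisfies \eqref{far} with $\sigma=\sgn D$, and $\ell\simeq\nu|D|$ as $\nu\to\infty$.
\end{corollary}

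Thus a cluster of positive total charge may be surrounded by holes at large distances. Finally, we identify the exact range of validity of the leading order law.

\begin{theorem}\label{thm:iff}
Let $V\in L^3(\R^2)$ be bounded and continuous. Then $(r\log r)^2\rho_V(x)$ has a limit $\sigma\in\{-1,0,1\}$ as $r\to\infty$ if and only if
\begin{equation}\label{cond}
2\pi rV(x)=Z+o(1/\log r)\qquad\text{for some }Z\in\R.
\end{equation}
In this case $\int\rho_V=Z$. If, in addition, $0\ne V\in\HH$ and $\Lambda V\ge0$, then $\sigma=1$.
\end{theorem}

\section{Behavior at infinity}\label{sec:inf}

\subsection{Half-Laplacian and comparison}

Let $V\in L^3$ be bounded and continuous. The Hardy--Littlewood--Sobolev inequality gives $I\rho_V\in L^6$, so $\rho_V\in L^{3/2}\cap L^3$ by \eqref{int}. Hence $I\rho_V$ is continuous and vanishes at infinity. For $V=V_N$, iterating the H\"older estimates of \cite[Propositions 2.8, 2.9]{S} shows that $u_V\in C^2$ and that \eqref{pde} holds pointwise. The positive solutions $u_{Z,d}$ are smooth, with bounded derivatives.

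\begin{lemma}[Maximum principle]\label{lem:mp}
Each of the following implies $v\ge0$.
\begin{itemize}
\item[$(i)$] $v\in L^1_{\mathrm{loc}}$ vanishes at infinity, is $C^2$ near the closure of $\{v<0\}$, and $\Lambda v\ge0$ on $\{v<0\}$.
\item[$(ii)$] $v\in\HH\cap L^3$ and $\Lambda v\ge g$ in distributions, where $g\in L^{3/2}$ and $g\ge0$ on $\{v<0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, note that $\Lambda v<0$ at a negative global minimum. For $(ii)$, testing with $v^-$ gives $-\|v^-\|^2_{\HH}\ge\int gv^-\ge0$.
\end{proof}

The words ``by comparison'' refer to $(i)$, applied to the difference of a supersolution and a subsolution. In particular, $u_{Z,d}$ increases with $Z$.

For $0<\alpha<2$ and $x\ne0$ one has the classical formula (see \cite[Chapter I]{L})
\begin{equation}\label{power}
\Lambda r^{-\alpha}=\lambda(\alpha)r^{-\alpha-1},\qquad\lambda(\alpha)=\frac{2\,\Gamma(\frac{1+\alpha}2)\Gamma(1-\frac\alpha2)}{\Gamma(\frac\alpha2)\Gamma(\frac{1-\alpha}2)}.
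\end{equation}
Here $\lambda(\frac12)>0$, $\lambda(1)=0$ and $\lambda(\frac32)=-2B$. Therefore
\begin{equation}\label{ubar}
\bar u:=Ar^{-3/2}+Br^{-1}\qquad\text{satisfies}\qquad\Lambda\bar u+\bar u^2=f_0+B^2r^{-2}\quad(x\ne0).
\end{equation}

We shall also split the singular integral as
\begin{equation}\label{split}
\Lambda v(x)=\Lambda_\varrho v(x)+\frac{v(x)}\varrho-\frac1{2\pi}\int_{|y-x|>\varrho}\frac{v(y)}{|x-y|^3}\ud^2y,
\end{equation}
where $\Lambda_\varrho v(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{B_\varrho(x)}\frac{v(x)-v(y)}{|x-y|^3}\ud^2y$ is bounded by $\varrho\sup_{B_\varrho(x)}|\nabla^2v|$. Taking $\varrho=r/2$ shows that
\begin{equation}\label{symbol}
|\nabla^kv|\le r^{-k}\bar u\quad(k=0,1,2)\qquad\Longrightarrow\qquad|\Lambda v|\le C\bar u/r.
\end{equation}
The mean of $|x-y|^{-3}$ over a circle $|y|=s<r/2$ is $r^{-3}(1+O(s^2/r^2))$. So for radial integrable $v$,
\begin{equation}\label{tail}
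\Lambda v(x)+f_0(x)\int v=\Lambda_{r/2}v(x)+\frac{2v(x)}r+O\Big(r^{-3}\int|v(y)|\min\{1,|y|^2/r^2\}\ud^2y\Big).
\end{equation}

\subsection{Logarithmic variables}

Write $x=e^t\omega$ with $\omega\in S^1$. Let $\mathrm d\omega$ be the normalized measure on $S^1$, and let $\|g(t)\|=\sup_\omega|g(t,\omega)|$. If $g=r^2\rho$, then $rI\rho=\K g$, where
\[
\K g(t,\omega)=\int_\R\int_{S^1}\frac{g(s,\omega')}{|\omega-e^{s-t}\omega'|}\ud\omega'\ud s.
\]
Let $a_j=4^{-j}\binom{2j}j$, so that $a_j^2\le1/(j+1)$. The Legendre polynomials satisfy $P_n(\cos\eta)=\sum_{j=0}^na_ja_{n-j}e^{i(n-2j)\eta}$. Hence the symmetric operator
\[
\Pi_ng(\omega)=\int_{S^1}P_n(\omega\cdot\omega')g(\omega')\ud\omega'
\]
has as its range the space $\Y_n$ of real trigonometric polynomials with frequencies $n,n-2,\dots,-n$, and its eigenvalues on $\Y_n$ are $a_ja_{n-j}$. Let $\gamma_n$ be the least eigenvalue of $2\Pi_n$ on $\Y_n$. Since $a_{j+1}/a_j$ increases, for even $n$ the corresponding eigenspace consists of the constants. We have
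\[
\gamma_0=2,\qquad\gamma_1=1,\qquad\gamma_2=\tfrac12.
\]
For $n\le1$ there is no other eigenvalue, and for $n=2$ the other one is $\frac34$.

Expanding the kernel for $s<t$ gives
\begin{equation}\label{Kexp}
\begin{gathered}
\K g(t)=\sum_{j=0}^n\int_{-\infty}^te^{-j(t-s)}\Pi_jg(s)\ud s+\mathcal R_ng(t),\\
\|\mathcal R_ng(t)\|\le C_n\int_\R e^{-n(t-s)}\psi(t-s)\|g(s)\|\ud s,\qquad\psi(\tau)=(1+|\tau|^{-1/2})e^{-|\tau|}.
\end{gathered}
\end{equation}
If $g$ does not depend on $\omega$, then $\K g=J*g$ and $\mathcal R_0g=\phi*g$, where
\begin{equation}\label{J}
J(\tau)=\sum_{j\ge0}a_j^2e^{-2j\tau}\quad(\tau>0),\qquad J(\tau)=\sum_{j\ge0}a_j^2e^{(2j+1)\tau}\quad(\tau<0),
\end{equation}
and $\phi=J-\one_{\{\tau>0\}}\ge0$. By \eqref{power},
\begin{equation}\label{moments}
1+z\int_\R\phi(\tau)e^{-z\tau}\ud\tau=\frac z{\lambda(1-z)}=\frac{\Gamma(1+\frac z2)\Gamma(\frac{1-z}2)}{\Gamma(1-\frac z2)\Gamma(\frac{1+z}2)}=4^z\big(1+O(z^3)\big).
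\end{equation}
In particular $\int\phi=\log4=\kappa/2$, as noted in \cite{FNS}.

\subsection{Leading order}

\begin{lemma}\label{lem:apriori}
If $V$ is continuous and satisfies \eqref{cond}, then $|u_V|\le Cu_{1,1}$.
\end{lemma}

\begin{proof}
By \eqref{MM}, $|V-V_{Z,1}|\le Ku_{1,1}$ for some $K$. The function
\[
v=Mu_{1,1}-V_{Z,1}+I\rho_V=Mu_{1,1}-u_V+(V-V_{Z,1})
\]
lies in $\HH\cap L^3$, and $\Lambda v=(M-Z)f_1-Mu_{1,1}^2+\rho_V$. On $\{v<0\}$ we have $u_V>(M-K)u_{1,1}$, so $\Lambda v\ge0$ there if $M$ is large. Lemma \ref{lem:mp}$(ii)$ gives $u_V\le(M+K)u_{1,1}$. The same argument applies to $-V$.
\end{proof}

Functions given on $[T,\infty)\times S^1$ are extended by zero before $\K$ is applied.

\begin{lemma}\label{lem:lead}
Let $T\ge1$ and let $F$ be continuous on $[T,\infty)\times S^1$. Suppose that $F=O(1/t)$ and $F+\K(|F|F)=\mathrm{const}+o(1/t)$, uniformly in $\omega$. Then $tF$ converges uniformly to some $\sigma\in\{-1,0,1\}$.
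\end{lemma}

\begin{proof}
Let $G(t)=\int_t^\infty\Pi_0(|F|F)\ud s$. Letting $t\to\infty$ in \eqref{Kexp} shows that the constant is $G(T)$. Hence
\begin{equation}\label{FG}
F=G-\mathcal R_0(|F|F)+o(1/t),
\end{equation}
and the middle term is $O(t^{-2})$. So the bounded function $y=tG$ satisfies $ty'=y-|y|y+o(1)$. For large $t$ it can cross a level other than $0,\pm1$ in one direction only, and therefore it converges. Since $\int^\infty\mathrm dt/t=\infty$, the limit is a zero of $y-|y|y$.
\end{proof}

\subsection{Exterior solutions and the screening length}

We say that a function $W$ has a \emph{multipole expansion} if there are $Y_j\in\Y_j$ such that $W=\sum_{j\le n}r^{-j-1}Y_j(\omega)+O(r^{-n-2})$ for every $n$. By the Legendre expansion, the potential of any finite measure with compact support in $\R^3$ has this property. The property is invariant under translations, because the functions $r^{-j-1}Y_j$ are exactly the linear combinations of the $j$-th order derivatives of $1/r$.

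An \emph{exterior solution} is a function $u$, continuous outside a disc, such that $u=O(1/(r\log r))$ and $u+I(|u|u\,\one_{\{r>\varrho\}})$ has a multipole expansion for one, hence every, large $\varrho$. This class is invariant under translations, under the dilations $u\mapsto\ell^{-1}u(\cdot/\ell)$, and under $u\mapsto-u$. By Lemma \ref{lem:apriori} it contains $u_V$ for every $V$ as in Theorem \ref{thm:far}. Lemma \ref{lem:lead} applies to $F=ru$ and assigns a number $\sigma$ to $u$. The error $o(1/t)$ in \eqref{FG} is now $O(e^{-t})$.

For $t_1\ge T$ we use the weights
\begin{equation}\label{weights}
p_-(t)=e^{-\frac23(t-t_1)_+},\qquad p_+(t)=e^{\frac23(\min\{t,t_1\}-T)}.
\end{equation}
Both satisfy $p(T)=1$ and $p(t)\le p(s)e^{\frac23|t-s|}$. So for $\alpha\ge0$ and $t\ge T\ge1$,
\begin{equation}\label{conv}
\int_T^\infty\frac{\psi(t-s)}{s^\alpha p(s)}\ud s+e^{-t}\le\frac{C_\alpha}{t^\alpha p(t)},
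\end{equation}
with a constant independent of $t_1$.

\begin{lemma}\label{lem:ext}
Let $u$ be an exterior solution and $F=ru$.
\begin{itemize}
\item[$(i)$] If $\sigma=0$, then $u=O(r^{-2})$.
\item[$(ii)$] If $\sigma=1$, then $H(F)=t+c_u+O(1/t)$ for a constant $c_u$. In particular, $F=1/t+O(t^{-3/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $S=\sup_{t\ge T}tp_+(t)\|F(t)\|<\infty$. By \eqref{FG} and \eqref{conv},
\[
tp_+(t)\|F(t)\|\le\Big(\sup_{s\ge t}s\|F(s)\|+\frac Ct\Big)S+C.
\]
The coefficient of $S$ tends to zero, so $S$ is bounded independently of $t_1$. Thus $F=O(e^{-2t/3})$, and \eqref{FG} then gives $F=O(e^{-t})$.

$(ii)$ We have $G\simeq1/t$, $G'=O(t^{-2})$ and $F=G+O(t^{-2})$. Hence $F^2(s,\omega)=G^2(t)+O((1+|t-s|)^4t^{-3})$, and \eqref{FG} improves to
\begin{equation}\label{FG2}
F=G-\tfrac\kappa2G^2+O(t^{-3}).
\end{equation}
It follows that $\frac{\mathrm d}{\mathrm dt}H(G)=(1+\kappa G)\,\Pi_0(F^2)/G^2=1+O(t^{-2})$ and $H(F)=H(G)+\frac\kappa2+O(1/t)$.
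\end{proof}

\subsection{Screened multipoles}

Suppose that $u$ and $\tilde u$ are exterior solutions with $\sigma=1$. Then $h=r(u-\tilde u)$ and $c=r(u+\tilde u)$ satisfy \eqref{linhyp} below for large $T$ and every $n$, with suitable $K$ and $b$. The next lemma shows that the sheet damps a multipole of order $n$ by the factor $(\log r)^{-\gamma_n}$.

\begin{lemma}\label{lem:lin}
Let $n\ge0$, $T\ge1$, and let $h,c$ be continuous on $[T,\infty)\times S^1$ with $h=O(e^{-(n-1/2)t})$. Assume that for some $Y_j\in\Y_j$ and all $t\ge T$,
\begin{equation}\label{linhyp}
\Big\|c-\frac2t\Big\|\le Kt^{-3/2},\qquad\|h\|\le b,\qquad\Big\|h+\K(ch)-\sum_{j\le n}e^{-jt}Y_j\Big\|\le be^{-(n+1)t}.
\end{equation}
\begin{itemize}
\item[$(i)$] $\|h(t)\|\le C(n,T,K)\,b\,e^{-nt}t^{-\gamma_n}$, and $e^{nt}t^{\gamma_n}h$ converges uniformly to some $Y\in\Y_n$. For $n=2$, $Y$ is a constant and the rate of convergence is $O(t^{-1/4})$.
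\item[$(ii)$] Suppose that $n\le1$, or that $h$ and $c$ do not depend on $\omega$. If $Y=0$, then $h=O(e^{-(n+1/2)t})$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\gamma=\gamma_n$, $g=e^{nt}h$ and $M_j(t)=Y_j-\int_T^te^{js}\Pi_j(ch)\ud s$. By \eqref{Kexp},
\[
h=\sum_{j\le n}e^{-jt}M_j(t)-\mathcal R_n(ch)+O(be^{-(n+1)t}).
\]
For $j<n$ the limits $M_j(\infty)$ exist. The last identity gives $\sum_{j<n}e^{-jt}M_j(\infty)=O(e^{-(n-1/2)t})$, so they all vanish. Hence $M_j(t)=\int_t^\infty e^{js}\Pi_j(ch)\ud s$ for $j<n$, and
\[
\|g(t)-M_n(t)\|\le C\int_T^\infty\psi(t-s)\frac{\|g(s)\|}s\ud s+be^{-t},\qquad M_n'=-\Pi_n(cg).
\]
Let $M=t^\gamma M_n$. Let $p$ be one of the weights \eqref{weights}, and suppose that $S=\sup_{t\ge T}p(t)t^\gamma\|g(t)\|$ is finite. By \eqref{conv},
\begin{equation}\label{Mode}
\|t^\gamma g-M\|\le\frac{C(S+b)}{t\,p(t)},\qquad M'+\frac{2\Pi_n-\gamma}tM=E,\qquad\|E\|\le\frac{C(S+b)}{t^{3/2}p(t)}.
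\end{equation}
On the finite dimensional space $\Y_n$ we have $2\Pi_n-\gamma\ge0$. Thus $\frac{\mathrm d}{\mathrm dt}\|M\|_{L^2(S^1)}\le\|E\|$.

$(i)$ Take $p=p_-$. Then $S<\infty$, because $g=O(e^{t/2})$. Since $p$ is non-increasing, integration from $T_1\ge T$ gives
\[
p(t)t^\gamma\|g(t)\|\le CT_1^\gamma\|g(T_1)\|+C(S+b)T_1^{-1/2}\qquad(t\ge T_1).
\]
Fix $T_1$ with $CT_1^{-1/2}\le\frac12$, and use $\|h\|\le b$ on $[T,T_1]$. This gives $S\le Cb$ independently of $t_1$. Letting $t_1\to\infty$ proves the bound on $h$, and also \eqref{Mode} with $p\equiv1$. So $E=O(t^{-3/2})$. The component of $M$ in the kernel of $2\Pi_n-\gamma$ therefore converges at the rate $t^{-1/2}$. By variation of constants the other components tend to zero, and for $n=2$ they are $O(t^{-1/4})$.

$(ii)$ If $h$ and $c$ do not depend on $\omega$, we may replace each $Y_j$ by its mean, which is zero for odd $j$. So in both cases $(2\Pi_n-\gamma)M=0$, and $Y=0$ gives $M(t)=-\int_t^\infty E\ud s$. Take $p=p_+$, for which $S<\infty$ by $(i)$. Since $p$ is non-decreasing, \eqref{Mode} yields $p(t)t^\gamma\|g(t)\|\le C(S+b)t^{-1/2}$. Hence $S$ is bounded independently of $t_1$, and $g=O(e^{-2t/3})$.
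\end{proof}

\section{The universal profile}\label{sec:profile}

\subsection{Dependence on the charge}

Near the origin the nonlinear term dominates in \eqref{Phi}, and rescaled elliptic estimates degenerate. The next lemma supplies the derivative bounds that we need.

\begin{lemma}\label{lem:bern}
For fixed $d$ and $x$, the map $Z\mapsto u_{Z,d}(x)$ is a Bernstein function.
\end{lemma}

\begin{proof}
Fix $Z_1>0$ and put $f=d\,f_d$. Choose $K\ge\max u_{Z_1,d}$ with $K^2\ge Z_1\max f$. The operator $\mathcal G=(\Lambda+2K)^{-1}$ is the convolution with a positive kernel of integral $1/(2K)$. For $Z\le Z_1$, the function $u=u_{Z,d}$ is a fixed point of the map $v\mapsto\mathcal G(Zf+2Kv-v^2)$, which preserves order on $\{0\le v\le K\}$. Its iterates $v_n$ starting from $v_0=0$ increase to a fixed point $v\le u$. The difference $\delta=u-v$ is continuous, vanishes at infinity, and satisfies $0\le\delta\le\mathcal G((2K-u)\delta)$. Evaluating at a maximum point gives $\delta=0$.

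The iteration can be written as
\[
K-v_{n+1}=\mathcal G\big(K^2-Z_1f+(Z_1-Z)f+(K-v_n)^2\big).
\]
By induction, $K-v_n(x)$ is a polynomial in $Z_1-Z$ with nonnegative coefficients. It equals $K$ at $Z=0$, so it is bounded by $K$ on the complex disc $|Z_1-Z|<Z_1$. By Montel's theorem, $K-u_{Z,d}(x)$ is a power series in $Z_1-Z$ with nonnegative coefficients for $0<Z\le Z_1$. Since $Z_1$ is arbitrary, the claim follows.
\end{proof}

Pointwise limits of Bernstein functions are Bernstein functions, and every Bernstein function has the form $\alpha+\beta s+\int_0^\infty(1-e^{-s\tau})\ud\nu(\tau)$ with $\alpha,\beta,\nu\ge0$ \cite[Chapter 3]{SSV}. Since $y^ke^{-y}\le k!\,(1-e^{-y})$, any such function satisfies
\begin{equation}\label{Qder}
s^k|Q^{(k)}(s)|\le k!\,Q(s).
\end{equation}

\subsection{Construction of the profile}

\begin{proposition}\label{prop:Phi}
As $d\downarrow0$, the functions $u_{\ell/d,d}$ increase to $\Phi_\ell$, where $\Phi$ has all the properties stated in Theorem \ref{thm:profile}. Moreover, $\Phi$ is an exterior solution with $\sigma=1$.
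\end{proposition}

\begin{proof}
\emph{Step 1: existence and uniqueness.} The function $u_{1/d,d}$ solves $\Lambda u+u^2=f_d$, and $f_d\uparrow f_0$. By comparison and \eqref{ubar}, it increases to a radial limit $\Phi\le\bar u$. By scaling, $u_{\ell/d,d}\uparrow\Phi_\ell$. So $Q(\ell)=\Phi_\ell(1)$ is a Bernstein function by Lemma \ref{lem:bern}, and \eqref{Qder} gives
\begin{equation}\label{Phider}
|\nabla^k\Phi|\le C_kr^{-k}\Phi\le C_kr^{-k}\bar u.
\end{equation}
The equation in \eqref{Phi} holds in distributions on $\R^2\setminus\{0\}$ by dominated convergence, and hence pointwise. By \eqref{symbol}, $\Phi^2=f_0+O(\bar u/r)$, so $\Phi\simeq Ar^{-3/2}$ at the origin.

If $\tilde\Phi$ is any positive solution of \eqref{Phi} and $\delta>0$, then $(1+\delta)\tilde\Phi$ is a supersolution. By comparison and $\delta\to0$, $\tilde\Phi$ dominates every subsolution with the behavior at $0$ and $\infty$ prescribed in \eqref{Phi}. This proves uniqueness. It also proves the lower bounds in \eqref{Qlarge}. Indeed, $Ar^{-3/2}$ is a subsolution. So is $\underline u=\bar u-(B^2/A)r^{-1/2}$ on the set where it is positive, since there $\Lambda\underline u\le\Lambda\bar u$ and $\underline u^2\le\bar u^2-B^2r^{-2}$.

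\emph{Step 2: behavior at infinity.} For large $K$, the function $v=Ku_{1,1}+\bar u\one_{B_1}$ satisfies $v\ge\Phi$ for $r\le2$, and $\Lambda v+v^2\ge Kf_1-Cr^{-3}\ge f_0$ for $r>2$. By comparison, $u_{1,1}\le\Phi\le Ku_{1,1}$ for $r\ge1$.

For $u=u_{Z,d}$ and $r\ge\varrho>d$, \eqref{int} and \eqref{J} give
\begin{equation}\label{series}
\begin{gathered}
r\big(u+I(u^2\one_{\{r>\varrho\}})\big)=\sum_{j\ge0}b_jr^{-2j},\\
b_j=(-1)^ja_j\frac{Zd^{2j}}{2\pi}-a_j^2\int_0^\varrho u^2(s)s^{2j+1}\ud s.
\end{gathered}
\end{equation}
Let $Z=\ell/d$ and $d\to0$. Since $u^2(s)\le Cs^{-3}$ on $(0,\varrho)$, the coefficients $b_j$ with $j\ge1$ converge and are bounded by $C\varrho^{2j}/j^2$. The left-hand side converges, so $b_0$ does too. Thus
\begin{equation}\label{seriesPhi}
r\big(\Phi_\ell+I(\Phi_\ell^2\one_{\{r>\varrho\}})\big)=\mathrm{const}-\sum_{j\ge1}a_j^2r^{-2j}\int_0^\varrho\Phi_\ell^2(s)s^{2j+1}\ud s\qquad(r\ge\varrho).
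\end{equation}
So $\Phi$ is an exterior solution with $\sigma=1$, and Lemma \ref{lem:ext} gives \eqref{Qsmall} with $c_*=c_\Phi$.

\emph{Step 3: complete expansion.} Let $F(t)=Q(e^{-t})$, and let $\chi$ be smooth with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. By \eqref{seriesPhi} and \eqref{J}, $F+J*(\chi F^2)$ is a convergent power series in $e^{-2t}$ for $t>1$. Differentiating, we get
\begin{equation}\label{Fder}
F^{(k+1)}=-(F^2)^{(k)}-\phi*(\chi F^2)^{(k+1)}+O(e^{-2t})\qquad(k\ge0).
\end{equation}
By \eqref{Qder}, $F^{(k)}=O(1/t)$ for all $k$. If $F^{(k)}=O(t^{-1-\min\{k,m\}})$ for all $k$, then \eqref{Fder} gives the same with $m+1$ in place of $m$. Hence $F^{(k)}=O(t^{-1-k})$. Taylor's formula now turns \eqref{Fder} into
\[
F^{(k+1)}=-\sum_{j<n}m_j(F^2)^{(k+j)}+O(t^{-n-k-2}),
\]
where $m_j$ are the Taylor coefficients of \eqref{moments}. Substitute these relations repeatedly into the one for $F'$. Each substitution increases the number of factors in a monomial, and every factor is $O(1/t)$. So, to any given order, only powers of $F$ remain after finitely many steps. With $m_0=1$, $m_1=\kappa/2$ and $m_2=\kappa^2/8$ one finds $-F'=F^2-\kappa F^3+\frac74\kappa^2F^4+O(F^5)$.
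\end{proof}

We record two consequences:
\begin{equation}\label{Qaux}
sQ'(s)\le CQ^2(s),\qquad Q(Ms)\le C\sqrt M\,Q(s)\qquad(s>0,\ M\ge1).
\end{equation}
The first follows from Step 3 for small $s$ and from \eqref{Qder} otherwise. The second holds because $Q(s)/\sqrt s$ is comparable to a non-increasing function, by \eqref{Qlarge} and \eqref{Qsmall}.

\subsection{Universality of the far field}

The screening length of an exterior solution $u$ with $\sigma=1$ is defined by $c_u=c_*-\log\ell$. Every translate of $\Phi_\ell$ has screening length $\ell$. By Lemma \ref{lem:ext}, two such solutions satisfy
\begin{equation}\label{order}
r\log^2r\,(u-\tilde u)\to\log(\ell/\tilde\ell)\qquad\text{as }r\to\infty.
\end{equation}

\begin{proposition}\label{prop:far}
Let $u$ be an exterior solution with $\sigma=1$ and screening length $\ell$. There are unique $\xi\in\R^2$ and $q\in\R$ such that
\[
u(x)=\Phi_\ell(x-\xi)+\frac q{r^3\log^{1/2}r}+O\Big(\frac1{r^3\log^{3/4}r}\Big).
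\]
If $u$ is radial, then $\xi=0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:lin} to $h=r(u-\Phi_\ell)$. For $n=0$ the limit $Y$ vanishes by \eqref{order}, so $h=O(e^{-t/2})$. The case $n=1$ then gives a vector $\xi$ with
\[
u-\Phi_\ell=\frac{\xi\cdot\omega+o(1)}{r^2\log r}.
\]
By \eqref{Qaux}, $\Phi_\ell'(r)\simeq-1/(r^2\log r)$. So $\Phi_\ell(x-\xi)-\Phi_\ell(x)$ has the same asymptotics, and no other translation does. Now apply the lemma to $h=r(u-\Phi_\ell(\cdot-\xi))$. Passing through $n=0$ and $n=1$, where the limits vanish, we get $h=O(e^{-3t/2})$. The case $n=2$ gives the expansion. The last claim follows from uniqueness.
\end{proof}

\section{A point charge of arbitrary magnitude}\label{sec:point}

Let $L(Z)$ be the screening length of $u_{Z,1}$. By scaling, that of $u_{Z,d}$ is $d\,L(Z)$. Let $q(Z,d)$ be the coefficient given by Proposition \ref{prop:far} for $u_{Z,d}$.

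\subsection{An approximate solution}

\begin{lemma}\label{lem:comm}
Let $0<d\le1$, $\Psi(x)=\Phi(R)$ and $m=\int_{B_d}\Phi$. Then $m=\sqrt{8\pi d}+O(d)$ and
\[
\Lambda\Psi+\Psi^2=(1+m)f_d+E,\qquad|E|\le Cd^2\,\bar u(R)f_d,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
The formula for $m$ follows from \eqref{Qlarge}. By \eqref{Phi}, $E=\Lambda\Psi-(\Lambda\Phi)(R)-mf_d$. Put $v=\Psi-\Phi$. Regarding $\Phi$ as a function of $r^2$, we obtain from \eqref{Phider}
\begin{equation}\label{Psider}
|\nabla^k\Psi|\le C_kR^{-k}\bar u(R),\qquad|\nabla^kv|\le C_kd^2r^{-2-k}\bar u(r).
\end{equation}
For $r\le d$ each of the three terms of $E$ is $O(\bar u(d)/d)$, by \eqref{split} with $\varrho=d$ and by \eqref{symbol}. This is the required bound there.

For $r\ge d$ write
\[
E=(\Lambda v-mf_0)+m(f_0-f_d)+\big((\Lambda\Phi)(r)-(\Lambda\Phi)(R)\big).
\]
We show that each term is $O(d^2r^{-3}\bar u(r))$. Since $r\ud r=R\ud R$, we have $\int v=-m$. So the first term is controlled by \eqref{tail} and \eqref{Psider}. For the second, use $|f_0-f_d|\le Cd^2r^{-5}$ and $m\le Cd^2\bar u(d)\le Cr^2\bar u(r)$. For the third, freeze $\tau=R/r\in[1,2]$. The term is the value at $x$ of $\Lambda(\Phi-\tau^{-1}\Phi(\tau\,\cdot))$. By \eqref{Phider} and \eqref{symbol} it is $O((\tau-1)\bar u/r)$, and $\tau-1\le d^2/r^2$.
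\end{proof}

\begin{lemma}\label{lem:L}
$L$ is an increasing homeomorphism of $(0,\infty)$, $L(Z)\le Z$, and $L(Z)\simeq Z$ as $Z\to\infty$.
\end{lemma}

\begin{proof}
Since $u_{Z,1}\le\Phi_Z$, \eqref{order} gives $L(Z)\le Z$. Lemma \ref{lem:comm} gives $\Lambda\Psi+\Psi^2\le(1+C\sqrt d)f_d$. So for $Z=(1+C\sqrt d)/d$ we have $\Psi\le u_{Z,d}$ by comparison, and then $d\,L(Z)\ge1$ by \eqref{order} and \eqref{Psider}. Hence $L(Z)/Z\to1$. By \eqref{order} and Lemma \ref{lem:bern}, $\log L$ is a pointwise limit of concave non-decreasing functions. It is unbounded above, so it is continuous and strictly increasing.
\end{proof}

\subsection{Large charges}

\begin{proposition}\label{prop:large}
There are absolute constants $Z_0\ge1$ and $C$ such that, for $Z\ge Z_0$ and $d=1/L(Z)$,
\[
|u_{Z,d}(x)-\Phi(R)|\le Cd^2R^{-3},\qquad|Zd-1-\sqrt{8\pi d}|\le Cd,\qquad|q(Z,d)|\le Cd^2.
\]
\end{proposition}

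\begin{proof}
By Lemma \ref{lem:L} we may assume that $d$ is small and $1\le Zd\le2$. Put $u=u_{Z,d}$, $w=u-\Psi$ and $c=u+\Psi$. Then $c\ge AR^{-3/2}$, and by comparison
\begin{equation}\label{sandwich}
u_{1,1}\le u\le\Phi_2\le2\Phi.
\end{equation}
Lemma \ref{lem:comm} gives
\begin{equation}\label{weq}
(\Lambda+c)w=\beta f_d-E,\qquad\beta=Zd-1-m.
\end{equation}

\emph{Step 1: a sum rule.} The screening length of $u$ is $1$. So $w=O(r^{-3})$ by Proposition \ref{prop:far}, with a constant that for now depends on $d$. Let $0\le\varphi\in C_c^\infty(\R^2\setminus\{0\})$, $\varphi\ne0$. Test \eqref{weq} with $\varrho\,\varphi(x/\varrho)$ and let $\varrho\to\infty$. The terms $cw$ and $E$ are $O(r^{-4})$ and drop out, leaving $\Lambda\varphi(0)\int w=\beta\int\varphi f_0$. Since $\Lambda\varphi(0)=-\int\varphi f_0$, we get $\beta=-\int w$. In other words,
\[
\mathcal Lw=-E,\qquad\text{where}\quad\mathcal Lv:=\Lambda v+cv+f_d\int v.
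\]

\emph{Step 2: a corrector.} We claim that, for a large absolute constant $K\ge2$, there is a smooth radial $w_1$ with
\begin{equation}\label{w1}
(\mathcal L+K)w_1=-E,\qquad|w_1|\le Cd^2R^{-3}.
\end{equation}
The functions $E$ and $f_d$ belong to every $H^k(\R^2)$, by \eqref{Psider}. So the Lax--Milgram lemma and a bootstrap give radial $v_1,v_2\in\bigcap_kH^k(\R^2)$ with
\[
(\Lambda+c+K)v_1=-E,\qquad(\Lambda+c+K)v_2=f_d.
\]
Since $d\,f_d$ is the Poisson kernel, $\Lambda f_1=-\partial_d(d\,f_d)|_{d=1}\ge-f_1$. Comparison with multiples of $f_1$ shows that $v_1,v_2=O(r^{-3})$. Also $v_2\ge0$. Hence $w_1=v_1-(1+\int v_2)^{-1}(\int v_1)\,v_2$ solves the equation in \eqref{w1}.

For $\frac52\le\alpha<3$, the supremum $S=\sup R^\alpha|w_1|$ is attained at some point $x$. Let $v=\pm w_1$, with the sign chosen so that $v(x)=SR^{-\alpha}$. We claim that at this point
\begin{equation}\label{touch}
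\Lambda v+f_d\int v\ge-C_0SR^{-\alpha-1},
\end{equation}
with $C_0$ independent of $\alpha$, $d$ and $K$. Note that $\int|v|\le CSd^{2-\alpha}$. If $r\le d$, then \eqref{touch} follows from $\Lambda v(x)\ge S\Lambda(R^{-\alpha})(x)\ge-CSd^{-\alpha-1}$. If $r\ge d$, we use \eqref{tail}. There $v(x)\ge0$ and
\[
\Lambda_{r/2}v(x)\ge S\Lambda_{r/2}(R^{-\alpha})(x)\ge-CSr^{-\alpha-1}.
\]
The error term is $O(Sr^{-\alpha-1})$, and $|f_0-f_d|\int|v|\le CSd^{4-\alpha}r^{-5}\le CSr^{-\alpha-1}$. This proves \eqref{touch}.

Fix $K$ such that $As^{-3/2}+K\ge2C_0/s$ for all $s>0$. Then at the point $x$,
\[
\tfrac12(c+K)SR^{-\alpha}\le|E|\le Cd^2(c+K)R^{-3}.
\]
So $S\le Cd^{\alpha-1}$, and letting $\alpha\to3$ proves \eqref{w1}.

\emph{Step 3: the core.} The function $y=w-w_1$ satisfies
\[
(\Lambda+c)y=Kw_1-f_d\int y,\qquad|Kw_1|\le C_1d^2f_d.
\]
If $\int y<-C_1d^2$, the right-hand side is nonnegative. Then $y\ge0$ by Lemma \ref{lem:mp}, which is absurd. The case $\int y>C_1d^2$ is excluded in the same way. Hence $|(\Lambda+c)y|\le2C_1d^2f_d$. Since $(\Lambda+c)u\ge f_d$, comparison gives $|y|\le2C_1d^2u$. As $u\le\Psi+|w|$ and $d$ is small, we conclude that
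\begin{equation}\label{core}
|w|\le Cd^2(R^{-3}+\Psi),\qquad|\beta|\le\int|w_1|+\Big|\int y\Big|\le Cd.
\end{equation}
This proves the second assertion, and the first one for $r\le e$.

\emph{Step 4: the far field.} By \eqref{core} and \eqref{Psider}, $|u-\Phi|\le Cd^2(1+r^{-2})\bar u$. So $h=r(u-\Phi)$ is bounded by $Cd^2$ for $t\ge1$, and $|u^2-\Phi^2|\le Cd^2r^{-5}$ for $r\le e$. Subtract \eqref{seriesPhi} from \eqref{series}, with $\ell=1$ and $\varrho=e$. For $j\ge2$ the coefficient of $r^{-2j}$ in the difference is at most $Cd^2e^{2j}/j^2$ in absolute value. By \eqref{sandwich} and Lemma \ref{lem:ext}, $r(u+\Phi)=2/t+O(t^{-3/2})$ uniformly in $d$.

Thus Lemma \ref{lem:lin} applies with $n=2$, $T=1$, $b=Cd^2$ and absolute constants; the qualitative decay of $h$ is known from Step 1. We obtain
\[
|u-\Phi|\le Cd^2r^{-3}\log^{-1/2}r\qquad(r\ge e).
\]
Together with \eqref{Psider}, this gives the remaining assertions.
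\end{proof}

\subsection{Bounded charges}

\begin{proposition}\label{prop:small}
Let $0<Z\le Z_0$, $d=1$, $\eps=Z/(2\pi)$ and $\ell=L(Z)$. Then, with absolute constants,
\begin{equation}\label{small}
c_*-\log\ell=H(\eps)+\log4+O(\eps),\qquad\left|\frac{u_{Z,1}(x)}{\Phi_\ell(R)}-1\right|\le C\eps R^{-3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $F=ru_{Z,1}$ and $\theta(t)=r/R=(1+e^{-2t})^{-1/2}$. By \eqref{MM}, $0<F\le\eps\theta$ and
\[
G(t):=\int_t^\infty F^2\ud s=\eps-\int_{-\infty}^tF^2\ud s.
\]
Equation \eqref{int} reads
\begin{equation}\label{Feq}
F=\eps\theta-J*F^2=G-\eps(1-\theta)-\phi*F^2.
\end{equation}
Since $u_{Z,1}\le u_{Z_0,1}$, for $t\ge0$ we have $F\le G\le\min\{\eps,C/(1+t)\}$.

\emph{Step 1: the screening length.} From $F\le G$ we get $0\le(1/G)'\le1$ on $\R$. Also $\eps-G\le\eps^2e^{2t}/2$. These two facts give $0\le1/G-1/\eps\le C(1+t_+)$. Since $J*\theta^2\le C\theta\,(1+t_+)$, we obtain
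\begin{equation}\label{rough}
F=\eps\theta\big(1+O(\eps(1+t_+))\big),\qquad\eps/G=1+O(\eps(1+t_+)).
\end{equation}
Recall that $\frac{\mathrm d}{\mathrm dt}H(G)=(1+\kappa G)(F/G)^2$. For $t\le0$ this equals $\theta^2(1+O(\eps))$.

Next, $|G(s)-G(t)|\le|t-s|G(s)G(t)$, and so $G(s)\le C(1+|t-s|)G(t)$. By \eqref{Feq}, $0\le G-F\le\eps e^{-t}+CG^2$ on $\R$. Hence
\[
|F^2(s)-G^2(t)|\le C(1+|t-s|)^3G^3(t)+2\eps^2e^{-s}.
\]
As $\phi(\tau)=O(e^{-2\tau})$ at $+\infty$, it follows that $\phi*F^2=\frac\kappa2G^2+O(G^3+\eps^2e^{-t})$. By \eqref{Feq} and \eqref{rough}, for $t\ge0$,
\[
\frac FG=\theta-\frac\kappa2G+O(G^2+\eps e^{-t/2}),\qquad\frac{\mathrm d}{\mathrm dt}H(G)=\theta^2+O(G^2+\eps e^{-t/2}).
\]
Now $\int_{-\infty}^t\theta^2\ud s=\log R$ and $\int_0^\infty G^2\ud t\le C\eps$. So $H(G)=H(\eps)+\log R+O(\eps)$ for all $t$. By \eqref{FG2}, $H(F)-H(G)\to\log4$ as $t\to\infty$. This proves the first relation in \eqref{small}.

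\emph{Step 2: the profile.} Let $F_*(t)=Q(\ell e^{-t})=r\Phi_\ell$. Since $\ell\le Z_0$, \eqref{Qsmall} and Step 1 give $H(F_*(0))=H(\eps)+O(1)$. Hence $|1/F_*(0)-1/\eps|\le C$. Together with $F_*(0)\le Q(Z_0)$, this gives $F_*(0)\le C\eps$ and $F_*(0)=\eps+O(\eps^2)$. By \eqref{Qaux}, $0\le(1/F_*)'\le C$. Therefore, for $t\ge0$,
\begin{equation}\label{Fstar}
|F_*'|\le C\eps^2,\qquad|F_*-\eps|\le C\eps^2(1+t),\qquad\frac\eps{C(1+t)}\le F_*\le C\min\Big\{\eps,\frac1{1+t}\Big\}.
\end{equation}
The second inequality in \eqref{Qaux} gives $\Phi_\ell^2\le C\eps^2r^{-3}$ for $r\le1$.

\emph{Step 3: comparison of the two.} Restrict $F$ and $F_*$ to $t\ge0$. By \eqref{Feq}, \eqref{J} and \eqref{seriesPhi} with $\varrho=1$, for $t\ge0$,
\[
F+J*F^2=\mathrm{const}+\eps\theta+O(\eps^2e^{-2t}),\qquad F_*+J*F_*^2=\mathrm{const}+O(\eps^2e^{-2t}).
\]
For $t\ge0$ put $h=F-F_*+\eps(1-\theta)$ and $c=F+F_*$. Then $F^2-F_*^2=ch+O(\eps^2e^{-2t})$. Subtracting, and identifying the constant by letting $t\to\infty$, we get
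\[
h=\int_t^\infty ch\ud s-\phi*(ch)+O(\eps^2e^{-7t/4}).
\]
By Proposition \ref{prop:far}, $S=\sup_{t\ge0}e^{7t/4}|h|$ is finite. Since $c\le C/(1+t)$,
\[
e^{7t/4}|h|\le\frac{CS}{1+t}+C\eps^2.
\]
On bounded intervals $|h|\le C\eps^2$, by \eqref{rough} and \eqref{Fstar}. Hence $S\le C\eps^2$. For $r\ge1$ we now find, using \eqref{Fstar},
\[
R\big(u_{Z,1}(x)-\Phi_\ell(R)\big)=\frac{h+(1-\theta)(F_*-\eps)}\theta+F_*(t)-F_*(\log R)=O(\eps^2R^{-7/4}).
\]
For $r\le1$ the left-hand side obeys the same bound, since $Ru_{Z,1}$ and $R\Phi_\ell(R)$ are both $\eps+O(\eps^2)$. It remains to divide by $F_*(\log R)\ge\eps/(C(1+\log R))$.
\end{proof}

\subsection{The quadrupole term does not vanish}

The proof of the next result counts nodal domains, in the spirit of Courant's theorem.

\begin{proposition}\label{prop:q}
Suppose that $\tilde d<d$ and $\tilde d\,L(\tilde Z)=d\,L(Z)$. Then $q(Z,d)<q(\tilde Z,\tilde d)$ and $u_{Z,d}\le u_{\tilde Z,\tilde d}$.
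\end{proposition}

\begin{proof}
By scaling we may assume that $d<1$. Denote the two solutions by $u$ and $\tilde u$, and put $h=r(u-\tilde u)$ and $c=r(u+\tilde u)$. For $X=(x,z)\in\R^2\times[0,\infty)$ let
\[
W(X)=\frac1{4\pi}\sum_\pm\Big(\frac Z{|X\pm de_3|}-\frac{\tilde Z}{|X\pm\tilde de_3|}\Big)-\frac1{2\pi}\int_{\R^2}\frac{u^2(y)-\tilde u^2(y)}{|X-(y,0)|}\ud^2y.
\]
This function is axially symmetric and vanishes at infinity. In $\{z>0\}$ it is harmonic except for a positive pole at $de_3$ and a negative pole at $\tilde de_3$. On $\{z=0\}$, \eqref{int} and the jump relation give
\begin{equation}\label{robin}
W=u-\tilde u,\qquad\partial_zW=(u+\tilde u)W.
\end{equation}

Let $|X|=e^t>1$, let $\vartheta\in[0,\frac\pi2]$ be the angle between $X$ and $e_3$, and put $\Theta_j(\vartheta)=P_{2j}(\cos\vartheta)/P_{2j}(0)$. Since $P_{2j}(0)=(-1)^ja_j$, we have $|\Theta_j|\le1/a_j$. The Legendre expansion gives
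\begin{equation}\label{Wexp}
\begin{gathered}
|X|\,W=\sum_{j\ge0}\Theta_j(\vartheta)\Big(e^{-2jt}M_j(t)-a_j^2\int_t^\infty e^{(2j+1)(t-s)}ch\ud s\Big),\\
M_j(t)=\beta_j-a_j^2\int_0^te^{2js}ch\ud s.
\end{gathered}
\end{equation}
Here $\beta_j=b_j-\tilde b_j$, with the coefficients from \eqref{series} for $\varrho=1$, so $\sum|\beta_j|<\infty$. For $\vartheta=\frac\pi2$ the left-hand side is $h(t)$. As in the proof of Lemma \ref{lem:lin}, if $h=O(e^{-2nt})$, then $M_j(\infty)=0$ for $j<n$.

\emph{Step 1: $h$ does not vanish to infinite order.} Suppose that $S_n=\sup_{t>0}e^{(2n+1)t}|h|$ is finite for all $n$. Then $M_j(t)=a_j^2\int_t^\infty e^{2js}ch\ud s$ for every $j$. Use this formula for $j\le n$ and the definition of $M_j$ for $j>n$. From \eqref{Wexp} with $\vartheta=\frac\pi2$ we get
\[
S_n\le\sum_j|\beta_j|+2\|c\|_\infty S_n\sum_j\frac{a_j^2}{|2n+1-2j|}.
\]
The last sum is $O(n^{-1}\log n)$. So $S_n$ stays bounded as $n\to\infty$, which forces $h=0$ for $t>0$. Then $\beta_j=M_j(\infty)=0$ for all $j$, and $W=0$ for $|X|>1$. By analyticity this contradicts the presence of the poles.

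\emph{Step 2: the leading multipole.} We know that $h=O(e^{-2t})$. Apply Lemma \ref{lem:lin} successively with the indices $2,3,4,\dots$. For odd indices the limit vanishes, because $h$ is radial. By Step 1 there are $n\ge1$ and $Y\ne0$ with $h\simeq Ye^{-2nt}t^{-\gamma}$, where $\gamma=\gamma_{2n}$.

Thus $ch=O(e^{-2nt}t^{-\gamma-1})$ and $M_j(\infty)=0$ for $j<n$. Also $\sum_{j\ge k}a_je^{-2j\tau}\le C(1+\tau^{-1/2})e^{-2k\tau}$ for $\tau>0$. So the terms of \eqref{Wexp} other than $\Theta_ne^{-2nt}M_n$ add up to $O(e^{-2nt}t^{-\gamma-1})$, uniformly in $\vartheta$. Comparing with $\vartheta=\frac\pi2$, we find
\begin{equation}\label{Wasym}
|X|\,W=e^{-2nt}t^{-\gamma}\big(Y\Theta_n(\vartheta)+o(1)\big).
\end{equation}

\emph{Step 3: nodal domains.} Regard $W$ as a function on the closed quadrant $\{r\ge0,\ z\ge0\}$, with the values $\pm\infty$ at the poles. On a component of $\{W>0\}$ that does not contain $(0,d)$, the function $W$ would attain a positive maximum. This is impossible for $z>0$ by the strong maximum principle, and for $z=0$ by \eqref{robin}. So $\{W>0\}$ is path connected and contains $(0,d)$. In the same way, $\{W<0\}$ is path connected and contains $(0,\tilde d)$.

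Compactify the quadrant to a closed disc by adding the arc $0\le\vartheta\le\frac\pi2$ at infinity. Suppose that $Y\Theta_n(\vartheta_1)<0<Y\Theta_n(\vartheta_2)$ for some $\vartheta_1<\vartheta_2$. By \eqref{Wasym}, there is a path in $\{W<0\}$ from $(0,\tilde d)$ to the point $\vartheta_1$ at infinity, and a path in $\{W>0\}$ from $(0,d)$ to $\vartheta_2$. Their endpoints alternate along the boundary of the disc, so the paths meet. This is a contradiction.

The function $\Theta_n$ changes sign $n$ times in $(0,\frac\pi2)$ and equals $1$ at $\frac\pi2$. Hence $n=1$ and $Y<0$. Thus $q(Z,d)-q(\tilde Z,\tilde d)=Y<0$.

Finally, suppose that $W(r_1,0)>0$ for some $r_1$. Then a positive path from $(0,d)$ to $(r_1,0)$ would meet a negative path from $(0,\tilde d)$ to the point $\vartheta=\frac\pi2$ at infinity. Therefore $u\le\tilde u$.
\end{proof}

\subsection{Proof of the main results}

Theorem \ref{thm:profile} is contained in Proposition \ref{prop:Phi}.

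\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $L$ is a homeomorphism by Lemma \ref{lem:L}. Both sides of \eqref{uniform} are invariant under a simultaneous dilation of $x$ and $d$, and it is enough to bound $u_{Z,d}/\Phi_\ell(R)-1$. For $Z\le Z_0$ this is done in Proposition \ref{prop:small}. For $Z\ge Z_0$ take $d=1/L(Z)\le2/Z$. Proposition \ref{prop:large} and $\Phi(R)\ge AR^{-3/2}$ give the bound $Cd^{1/2}(d/R)^{3/2}$. This proves $(i)$.

Proposition \ref{prop:large} also gives $Z=L+\sqrt{8\pi L}+O(1)$ as $Z\to\infty$. Together with the first relation in \eqref{small}, this proves $(ii)$.

For $(iii)$ we may assume that $\ell=1$, so that $Z$ is a function of $d$. By Proposition \ref{prop:q}, $q$ is strictly decreasing in $d$ and $u_{Z,d}$ is non-increasing in $d$. By Proposition \ref{prop:large}, they tend to $0$ and $\Phi$ as $d\to0$. Hence $q<0$, $u_{Z,d}\le\Phi$, and $q$ determines $d$. The asymptotic formula follows from Proposition \ref{prop:far}.
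\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Let $F=ru_V$. If \eqref{cond} holds, Lemmas \ref{lem:apriori} and \ref{lem:lead} give $tF\to\sigma\in\{-1,0,1\}$, which is the stated limit. Conversely, suppose that $tF\to\sigma\in\{-1,0,1\}$. Then $\rho_V\in L^1$, and \eqref{int} and \eqref{Kexp} give
\[
rV=F+\frac1{2\pi}\int\rho_V-\int_t^\infty\Pi_0(|F|F)\ud s+O(t^{-2})=\frac1{2\pi}\int\rho_V+\frac{\sigma-|\sigma|\sigma+o(1)}t.
\]
This is \eqref{cond} with $Z=\int\rho_V$.

If $0\ne V\in\HH$ and $\Lambda V\ge0$, then $u=u_V$ is continuous, nonnegative and not identically zero. Choose $0\le\chi\in C_c^\infty(\{u>0\})$ so large that $\Lambda\chi\le-f_1$ outside its support. Choose $\delta\in(0,1)$ so that $v=u-\delta(u_{1,1}+\chi)\ge0$ on that support. Then
\[
\Lambda v\ge g:=\delta u_{1,1}^2-u^2-\delta(f_1+\Lambda\chi),
\]
and $g\ge0$ on $\{v<0\}$. Lemma \ref{lem:mp}$(ii)$ gives $u\ge\delta u_{1,1}$, so $\sigma=1$.
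\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:far}]
The total charge is given by Theorem \ref{thm:iff}. The function $u_V$ is an exterior solution. If $\sigma=0$, use Lemma \ref{lem:ext}$(i)$. Otherwise apply Proposition \ref{prop:far} to $\sigma u_V$ and take the square. The uniqueness of $\ell$ follows from \eqref{order}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cluster}]
We may assume that $D>0$. Then $f=\Lambda V_N\simeq Df_1$ at infinity. Given $0<\delta<D/2$, choose $0\le\chi\in C_c^\infty(\R^2)$ with $|f-Df_1|\le\delta f_1+\frac12\chi^2$, and put
\[
v_\pm=u_{\nu(D\pm2\delta),1}\pm\sqrt\nu\,\chi.
\]
We have $|\Lambda\chi|\le Cf_1$, and $|a|a-|b|b\ge\frac12(a-b)^2$ for $a\ge b$. So for large $\nu$,
\[
\pm\big(\Lambda v_\pm+|v_\pm|v_\pm-\nu f\big)\ge(\nu\delta-C\sqrt\nu)f_1\ge0.
\]
By comparison, $v_-\le u_{\nu V_N}\le v_+$. Hence $\sigma=1$, and \eqref{order} gives $L(\nu(D-2\delta))\le\ell\le L(\nu(D+2\delta))$. Lemma \ref{lem:L} completes the proof.
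\end{proof}

\begin{remark}\label{rem:sharp}
The factor $\min\{Z,Z^{-1/2}\}$ in \eqref{uniform} cannot be improved. Take $d=1$, $\eps=Z/(2\pi)$ and $u=u_{Z,1}$. As $Z\to0$, \eqref{int} and \eqref{rough} give $u(0)=\eps-\int_0^\infty u^2\ud r=\eps-\frac\pi2\eps^2+O(\eps^3)$. On the other hand, \eqref{Qsmall} and \eqref{small} give $\Phi_\ell(1)=\eps-\eps^2\log4+O(\eps^3)$, and $\log4\ne\frac\pi2$.

Now suppose that the left-hand side of \eqref{uniform} is $o(Z^{-1/2})$, locally uniformly, along a sequence $Z\to\infty$. By Theorem \ref{thm:main} and \eqref{Qlarge}, $v=u-\sqrt\eps R^{-3/2}$ then converges boundedly to $BR^{-1}-R^{-3/2}$. Equation \eqref{pde} reads
\[
\Lambda R^{-3/2}+2R^{-3/2}v=-\eps^{-1/2}(\Lambda v+v^2).
\]
Passing to the limit in distributions, we get $\Lambda R^{-3/2}(0)=2(1-B)<1$. But
\[
\Lambda R^{-3/2}(0)=\frac32\int_0^\infty(1+r^2)^{-7/4}\ud r>\frac{3\pi}8>1,
\]
a contradiction.
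\end{remark}

\end{document}
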